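\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{defin}[teor]{Definition}
\newtheorem{remar}[teor]{Remark}
\newtheorem{corol}[teor]{Corollary}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{conj}[teor]{Conjecture}

\newcommand{\fdim}{\hspace*{\fill}$\Box$}
\newcommand{\dimostr}{\noindent{\bf Proof: }}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{K\"{a}hler}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\centerline{\LARGE\bf Positively curved \K\ submanifolds}
\vspace{0.2cm}
\centerline{\LARGE\bf and their codimension}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $M$ be a compact $n$-dimensional \K\ submanifold of $\C P^{n+p}$ which is not totally geodesic. If $M$ has constant holomorphic sectional curvature, then $p\geq n(n+1)/2$ by Calabi's rigidity theorem. Ogiue conjectured in 1974 that positive sectional curvature is enough to force this inequality. We disprove the conjecture and find the true order of the codimension. Theorem \ref{explicit} gives an explicit counterexample in each dimension $n\geq 7$. Theorem \ref{pinch} shows that, if the holomorphic sectional curvature is $(1-\eps)$-pinched, the least possible codimension is $\min\{n^2,n/\eps^2\}$ up to universal constants. In particular, for positive sectional curvature the least codimension grows linearly in $n$. Finally, Theorem \ref{calop} shows that a quadratic bound does hold when the Calabi curvature operator is positive, and that the optimal one is asymptotically half of Ogiue's.

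\vspace{0.3cm}

\noindent
{\it Subj.Class}: 53C55, 53C40, 53C42.
\end{abstract}

\section{Introduction}

Calabi proved in \cite{ca} that a holomorphic and isometric immersion (a {\em \K\ immersion}) of a connected \K\ manifold into a complex projective space is unique up to unitary transformations. Thus the dimension of the linear span of the image is an invariant of the metric. He also computed this invariant for metrics of constant holomorphic sectional curvature. Normalize the Fubini--Study metric to have holomorphic sectional curvature $4$. Then the constant has to be $4/d$, with $d$ a positive integer, and the immersion is a piece of the Veronese embedding of degree $d$. In dimension $n$ its span has dimension $\binom{n+d}{d}-1$. So the codimension is at least $n(n+1)/2$ unless the submanifold is totally geodesic. A pointwise proof of this bound is due to O'Neill \cite{on}.

In his survey \cite{og}, Ogiue made several conjectures in which constancy of the curvature is replaced by an inequality. Two of them say that a compact \K\ submanifold is totally geodesic if its holomorphic sectional curvature $H$ is larger than $2$, or if $n\geq 2$ and its sectional curvature $K$ is larger than $1/2$. They were proved by Ros \cite{ros} and by Ros and Verstraelen \cite{rv}. (For Ogiue's problems on Einstein submanifolds see \cite{ds}.) We are concerned with the one which involves the codimension.

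\begin{conj}[Ogiue]\label{ogiue}
A complete $n$-dimensional \K\ submanifold of $\C P^{n+p}$ with positive sectional curvature and $p<n(n+1)/2$ is totally geodesic.
\end{conj}

The closest earlier result is that of Shen \cite{shen}, who classified the compact nonnegatively curved \K\ submanifolds of low codimension and so confirmed the conjecture, in particular, for $p<n$. As far as we know, the general case has remained open.

Di Scala and Loi \cite{dl} distinguish two \K\ metrics through Calabi's invariant, which they control by composing with a Veronese map, projecting onto a linear subspace and counting independent functions. Conjecture \ref{ogiue} is a lower bound for the same invariant. We project Veronese maps onto a varying subspace and keep track of the curvature. Pinching gives an inequality for the rank of a Hermitian form, and suitable projections show that this inequality has the right order.

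\vskip 0.3cm

\noindent
Submanifolds are always connected and immersed. Our examples all have the following form.

\begin{defin}
Let $W$ be a subspace of the symmetric power $S^d\C^{n+1}$, and let $\pi$ be the orthogonal projection onto $W$. The {\em projected Veronese map} associated with $W$ is
$$\varphi_W:\C P^n\dashrightarrow P(W),\qquad [z]\mapsto[\pi z^d].$$
\end{defin}

To contradict the conjecture it suffices to discard one direction.

\begin{teor}\label{explicit}
Let $n\geq 7$ and let $W\subset S^2\C^{n+1}$ be the space of symmetric matrices of trace zero. Then
$$\varphi_W([z])=\Big[zz^T-\frac{z^Tz}{n+1}\,I\Big]$$
is a full embedding of $\C P^n$ of codimension $n(n+1)/2-1$, and the induced metric has positive sectional curvature. Hence Conjecture \ref{ogiue} is false for every $n\geq 7$.
\end{teor}

The next definition measures how far the codimension can be lowered.

\begin{defin}
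Let $0<\eps\leq 1/3$. A \K\ manifold is {\em $(1-\eps)$-pinched} if $(1-\eps)\Lambda\leq H\leq\Lambda$ for some constant $\Lambda>0$. We denote by $p(n,\eps)$ the least codimension of a compact, $(1-\eps)$-pinched, $n$-dimensional \K\ submanifold of a complex projective space which is not totally geodesic.
\end{defin}

\begin{teor}\label{pinch}
There is a universal constant $C$ such that, for all $n\geq 1$ and $0<\eps\leq 1/3$,
$$\frac{n(n+1)}{2+144\,\eps^2n}\ \leq\ p(n,\eps)\ \leq\ \min\Big\{\frac{n(n+1)}{2},\ \frac{Cn}{\eps^2}\Big\}.$$
Moreover, for each $d\geq 2$ there is a constant $C_d$ such that, for all such $n$ and $\eps$, some projected Veronese map of degree $d$ is an embedding of codimension at most $C_d\,n/\eps^2$ with $|H-4/d|\leq 2\eps/d$.
\end{teor}

Thus $p(n,\eps)$ is comparable to $\min\{n^2,n/\eps^2\}$, and Calabi's bound reappears as $\eps\to0$. For fixed $d$ and $\eps$, the identity $H=4/d$ requires a codimension of order $n^d$, while its approximate version requires only a codimension of order $n$. For Ogiue's problem we obtain:

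\begin{corol}\label{linear}
The least codimension of a compact $n$-dimensional \K\ submanifold of a complex projective space, with positive sectional curvature and not totally geodesic, lies between $n$ and $C'n$, where $C'$ is a universal constant.
\end{corol}

The lower bound here is Shen's. We do not determine the best constant $C'$, nor do we decide Conjecture \ref{ogiue} in the dimensions $2\leq n\leq 6$.

\vskip 0.3cm

A quadratic bound survives under a different positivity assumption. The {\em Calabi operator} of a \K\ manifold is the Hermitian endomorphism $\mathcal C$ of $S^2TM$ determined by $H(X)=2\langle \mathcal CX^2,X^2\rangle$ for all unit vectors $X$.

\begin{teor}\label{calop}
Let $q(n)$ be the least codimension of a compact $n$-dimensional \K\ submanifold of a complex projective space, with positive definite Calabi operator and not totally geodesic. Then
$$\frac{n(n+1)}{4}<q(n)\leq\frac{n^2}{4}+O(n^{3/2}).$$
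\end{teor}

\section{Proof of the main results}

Hermitian products are linear in the first variable. We regard $S^d\C^{n+1}$ as a subspace of the $d$-th tensor power, and write $x_1\cdots x_d$ for the orthogonal projection of $x_1\otimes\dots\otimes x_d$ onto it. Thus $|x_1\cdots x_d|\leq|x_1|\cdots|x_d|$. If $z,x$ are orthonormal, then $z^d$, $z^{d-1}x$ and $z^{d-2}x^2$ are mutually orthogonal, with squared norms $1$, $1/d$ and $1/\binom d2$.

Let $g$ be the induced Hermitian metric of a \K\ submanifold of a projective space. Its second fundamental form $\sigma$ is complex bilinear and symmetric, so it is also a linear map on $S^2TM$. If $X,Y$ are orthonormal for $\re g$, the Gauss equation reads
\begin{equation}\label{gauss}
K(X,Y)=1+3\big(\im g(X,Y)\big)^2+\re\langle\sigma(X,X),\sigma(Y,Y)\rangle-|\sigma(X,Y)|^2.
\end{equation}
In particular,
\begin{equation}\label{hol}
H(X)=4-2|\sigma(X,X)|^2,\qquad \mathcal C=2I-\sigma^*\sigma .
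\end{equation}

Fix a unit vector $z\in\C^{n+1}$. We identify $T_{[z]}\C P^n$ with $z^\perp$ through the chart $x\mapsto[z+x]$, and put
$$L_z=\C z^d,\qquad T_z=L_z\oplus z^{d-1}z^\perp .$$

\begin{lemma}\label{formulas}
If $\pi$ is injective on $T_z$, then $\varphi_W$ is an immersion near $[z]$ and
$$g(x,x)=\frac{\dist\big(\pi(d\,z^{d-1}x),\pi L_z\big)^2}{|\pi z^d|^2}.$$
Moreover, up to an isometric identification of the normal space, $\sigma(x,y)$ is the component of $\pi\big(d(d-1)z^{d-2}xy\big)/|\pi z^d|$ orthogonal to $\pi T_z$.
\end{lemma}
\dimostr
Put $F(x)=\pi(z+x)^d$. In the standard affine chart of $P(W)$ centred at $[F(0)]$, the Fubini--Study metric is Euclidean up to first order at the origin. In this chart the first derivative of $[F]$ at $0$ is the component of $dF/|F(0)|$ orthogonal to $F(0)$. Its second derivative equals $d^2F/|F(0)|$ modulo the span of $F(0)$ and the image of $dF$, which is $\pi T_z$. The lemma follows.
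\fdim

\vskip 0.3cm

For $\pi=I$ the lemma gives $|\sigma(X,X)|^2=2(1-1/d)$ for unit $X$, and so $H=4/d$.

\begin{remar}\rm
If $\varphi_W$ is an immersion it is full, because the powers $z^d$ span $S^d\C^{n+1}$. By Calabi's theorem, every \K\ immersion of the induced metric into a projective space, even a local one, spans a subspace of dimension exactly $\dim W-1$. So the codimensions computed below are invariants of the metrics.
\end{remar}

\vskip 0.1cm

\noindent
{\bf Proof of Theorem \ref{explicit}}

\noindent
Here $W=b^\perp$, where $b=e_0^2+\dots+e_n^2$ is the identity matrix. Points on secant or tangent lines of the Veronese variety are matrices of rank at most $2$, while $b$ has rank $n+1$. Hence $\varphi_W$ is an embedding. Its codimension is
$$\frac{(n+1)(n+2)}2-2-n=\frac{n(n+1)}2-1.$$
For every subspace $E\subset S^2\C^{n+1}$ and every $\xi\in S^2\C^{n+1}$ we have
\begin{equation}\label{distb}
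\dist(\pi \xi,\pi E)=\dist(\xi,E+\C b).
\end{equation}

{\em Step 1: the metric and the second fundamental form.}
The map is equivariant under $O(n+1)$. So it suffices to work at the points
$$z=\cos\alpha\, e_0+i\sin\alpha\, e_1,\qquad 0\leq\alpha\leq\pi/4.$$
The vectors $e=\sin\alpha\,e_0-i\cos\alpha\,e_1,\ e_2,\dots,e_n$ form an orthonormal basis of $z^\perp$. Put
$$r=\cos2\alpha\in[0,1],\qquad \tau=1-r^2,\qquad k=n-1+r^2,\qquad \nu=\frac{2\tau}{k}.$$
Since $e_0=\cos\alpha\,z+\sin\alpha\,e$ and $ie_1=\sin\alpha\,z-\cos\alpha\,e$, we have
$$b=r\,z^2+2\sqrt\tau\,ze+b_2,\qquad b_2=-r\,e^2+e_2^2+\dots+e_n^2\in S^2z^\perp.$$
The three summands are orthogonal, with squared norms $r^2$, $2\tau$ and $k$. In particular
$$\kappa:=|\pi z^2|^2=1-\frac{r^2}{n+1}\in(0,1].$$

Write $x\in z^\perp$ as $x=x_1e+x'$ with $x'\perp e$. By Lemma \ref{formulas} and (\ref{distb}), the Hermitian form $\gamma=\kappa g$ is given by
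$$\gamma(x,x)=2|x|^2-\frac{4\tau|x_1|^2}{2\tau+k}=|\ell(x)|^2+2|x'|^2,\qquad \ell(x):=\sqrt{\frac{2}{1+\nu}}\;x_1 .$$
Therefore the form $h(x,y):=2\langle x,y\rangle$ satisfies
$$h(x,y)=\gamma(x,y)+\nu\,\ell(x)\overline{\ell(y)}.$$
Next, $T_z+\C b=T_z\oplus\C b_2$. Setting $\beta(x,y)=\langle 2xy,b_2\rangle/\sqrt k$, we get
\begin{equation}\label{sig}
\kappa\,\langle\sigma(x,y),\sigma(\tilde x,\tilde y)\rangle=\frac{h(x,\tilde x)h(y,\tilde y)+h(x,\tilde y)h(y,\tilde x)}{2}-\beta(x,y)\overline{\beta(\tilde x,\tilde y)} .
\end{equation}
If $\gamma(x,x)=1$, then
\begin{equation}\label{beta}
\sqrt k\,|\beta(x,x)|\leq 2r|x_1|^2+2|x'|^2=1-\rho\,|\ell(x)|^2,\qquad\rho:=1-r(1+\nu).
\end{equation}

{\em Step 2: the curvature of a plane.}
In a given real $2$-plane, choose a basis $X,Y$ which is orthonormal for $\re\gamma$ and diagonalizes the real quadratic form $|\ell|^2$. Put $u=|\ell(X)|$, $v=|\ell(Y)|$ and $w=uv$. After changing the sign of $Y$ if necessary, we have
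$$\gamma(X,Y)=is,\qquad \ell(X)\overline{\ell(Y)}=iw,\qquad h(X,Y)=i(s+\nu w)$$
for some $s\in[-1,1]$. The Cauchy--Schwarz inequality for $X'$ and $Y'$ gives $(s-w)^2\leq(1-u^2)(1-v^2)$, that is,
\begin{equation}\label{cs}
u^2+v^2\leq1+2sw-s^2 .
\end{equation}
Since $2w\leq u^2+v^2$, it follows that $2w(1-s)\leq1-s^2$. As also $w\leq1$, we conclude that
\begin{equation}\label{wbound}
0\leq w\leq\frac{1+|s|}{2}.
\end{equation}
The vectors $\sqrt\kappa X,\sqrt\kappa Y$ are orthonormal for $\re g$. By (\ref{gauss}) and (\ref{sig}), the curvature of the plane is
\begin{equation}\label{Kexact}
\begin{split}
K=1+3s^2-\kappa\Big[&\tfrac12(1+\nu u^2)(1+\nu v^2)+\tfrac32(s+\nu w)^2\\
&+\re\big(\beta(X,X)\overline{\beta(Y,Y)}\big)-|\beta(X,Y)|^2\Big].
\end{split}
\end{equation}
By (\ref{beta}), the second line is at most $(1-\rho u^2)(1-\rho v^2)/k$, which is nonnegative. Using $\kappa\leq1$ and $\nu=2\tau/k$, and expanding, we find
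$$K\geq\frac12+\frac32s^2-\frac1k\Big[1+6\tau sw+(\tau-\rho)(u^2+v^2)+\Big(\frac{8\tau^2}{k}+\rho^2\Big)w^2\Big].$$
Now $\rho\leq1-r\leq\tau$, so (\ref{cs}) yields
\begin{equation}\label{Kbound}
K\geq\frac12+\frac32s^2-\frac1k\Big[(1+\tau-\rho)+(8\tau-2\rho)|s|w+\Big(\frac{8\tau^2}{k}+\rho^2\Big)w^2\Big].
\end{equation}

{\em Step 3: positivity.}
Since $n\geq7$, we have $k\geq6$ and $\nu\leq1/3$. Hence $1-\frac43r\leq\rho\leq1$, and the three coefficients in the bracket of (\ref{Kbound}) satisfy
$$1+\tau-\rho\leq1+\tfrac43r-r^2\leq\tfrac{13}9,\qquad
8\tau-2\rho\leq6+\tfrac83r-8r^2\leq\tfrac{56}9,\qquad
\tfrac{8\tau^2}k+\rho^2\leq\tfrac73 .$$
Together with (\ref{wbound}) this gives
\begin{align*}
K&\geq\frac12+\frac32s^2-\frac16\Big[\frac{13}9+\frac{28}9|s|(1+|s|)+\frac7{12}(1+|s|)^2\Big]\\
&=\frac{35-154|s|+191s^2}{216}.
\end{align*}
The last expression is positive, because $154^2=23716<26740=4\cdot35\cdot191$. The submanifold is not totally geodesic, since it has degree $2^n$.
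\fdim

\begin{remar}\rm
The same embedding fails for $n=6$. Take $r=0$, so that $\nu=2/5$ and $\kappa=1$. Let $X=x_1e+x'$ and $Y=-ix_1e+ix'$, where $x'$ is a multiple of $e_2+ie_3$, $\gamma(X,X)=1$ and $u^2=4/5$. Then $s=3/5$, $w=4/5$, and $\beta$ vanishes on the plane. Formula (\ref{Kexact}) gives $K=-38/625$.
\end{remar}

\vskip 0.2cm

\noindent
Theorem \ref{pinch} presents two difficulties. The first is that Calabi's theorem applies only to metrics which agree exactly. When $H$ is only nearly constant, the second derivatives of the immersion need not be linearly independent, and we have to estimate how many of them are. This is the purpose of the next lemma.

\begin{lemma}\label{rank}
Let $\sigma:S^2\C^n\to\C^p$ be a nonzero linear map, and let $a$ be the mean value of $|\sigma(x^2)|^2$ on the unit sphere. If $\big||\sigma(x^2)|^2-a\big|\leq\delta a$ for all unit $x$, then
$$p\geq\frac{D}{1+8\delta^2n},\qquad\text{where } D=\frac{n(n+1)}2 .$$
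\end{lemma}
\dimostr
Put $G=\sigma^*\sigma/a$ and $E(\xi,\zeta)=\langle(G-I)\xi,\zeta\rangle$. By Schur's lemma, the mean value of $\langle Gx^2,x^2\rangle$ on the unit sphere is $\tr G/D$. Hence $\tr G=D$ and $\tr G^2=D+\|E\|^2$, where $\|\cdot\|$ is the Hilbert--Schmidt norm.

By hypothesis $|E(x^2,x^2)|\leq\delta|x|^4$ for all $x$. Let $x,y$ be unit vectors. Apply this inequality to $x+e^{i\theta}y$ and average over $\theta$. The result is
$$\big|E(x^2,x^2)+4E(xy,xy)+E(y^2,y^2)\big|\leq\delta\big(4+2|\langle x,y\rangle|^2\big)\leq6\delta ,$$
so $|E(xy,xy)|\leq2\delta$. Thus, for unit $x$, the Hermitian form $E_x(y,\tilde y)=E(xy,x\tilde y)$ on $\C^n$ has operator norm at most $2\delta$, and $\|E_x\|^2\leq4\delta^2n$.

For any $n\times n$ matrix $B$, the mean value of $|\sum_{i,k}B_{ik}x_i\bar x_k|^2$ on the unit sphere is $(|\tr B|^2+\|B\|^2)/(n(n+1))$. Apply this to $B_{ik}=E(e_ie_j,e_ke_l)$ and sum over $j,l$. We find that the mean value of $\|E_x\|^2$ is at least
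$$\frac{1}{n(n+1)}\sum_{i,j,k,l}|E(e_ie_j,e_ke_l)|^2=\frac{\|E\|^2}{2D}.$$
Therefore $\|E\|^2\leq8\delta^2nD$. Since $G$ is positive semidefinite of rank at most $p$,
$$p\geq\frac{(\tr G)^2}{\tr G^2}\geq\frac{D}{1+8\delta^2n}.$$
\fdim

\vskip 0.3cm

The second difficulty is that, to reach linear codimension, we must project away almost all of $S^d\C^{n+1}$. Such a projection is far from being a homothety. However, by Lemma \ref{formulas} the curvature only sees sums of three products of linear forms, and these depend on $O(n)$ parameters. On them a random projection is nearly a homothety.

\begin{lemma}\label{random}
For each $d\geq2$ there is a constant $c_d$ with the following property. Let $N=\dim S^d\C^{n+1}$, let $0<\eta\leq1/10$, and let $m$ be an integer with $c_d\,n/\eta^2\leq m\leq N$. Then there is a subspace $W$ of dimension $m$ such that $\varphi_W$ is an embedding and $A=\sqrt{N/m}\,\pi$ satisfies
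\begin{equation}\label{rip}
(1-\eta)|\xi|^2\leq|A\xi|^2\leq(1+\eta)|\xi|^2
\end{equation}
for all orthonormal $z,x\in\C^{n+1}$ and all $\xi\in T_z+\C z^{d-2}x^2$. The induced metric satisfies $|H-4/d|\leq20\eta$.
\end{lemma}
\dimostr
Put $t=\eta/(36d^2)$, and choose $c_d$ so that the hypothesis implies
$$m\geq20\,d(n+1)\log(9d)/t^2 .$$
Choose $W$ at random with respect to the unitarily invariant probability measure on the Grassmannian. Put $E(\xi,\zeta)=\langle A\xi,A\zeta\rangle-\langle\xi,\zeta\rangle$.

Let $S_j$ be the $j$-th partial sum of a sequence of independent exponential random variables of mean $1$. For a fixed unit vector $\xi$, the variable $|A\xi|^2$ has the law of $(S_m/m)/(S_N/N)$. Chernoff's bound gives $\Pr(|S_j/j-1|>t)\leq2e^{-jt^2/4}$. Since $t\leq1/3$, it follows that for each fixed $\xi$
\begin{equation}\label{conc}
\Pr\big(|E(\xi,\xi)|>3t|\xi|^2\big)\leq4e^{-mt^2/4}.
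\end{equation}

The unit sphere of $\C^{n+1}$ has a $1/(4d)$-net $\mathcal N$ with at most $(9d)^{2n+2}$ points. Consider the vectors $\xi+i^j\zeta$, where $0\leq j\leq3$ and each of $\xi,\zeta$ is a product of $d$ elements of $\mathcal N$. By (\ref{conc}), the probability that $|E(\cdot,\cdot)|\leq3t|\cdot|^2$ fails for one of them is at most
$$16\,(9d)^{4d(n+1)}e^{-mt^2/4}<1 .$$
Moreover $m\geq2n+2$, and the secant variety of the Veronese variety has dimension at most $2n+1$. So $P(W^\perp)$ almost surely misses it, and then $\varphi_W$ is an embedding. Fix a $W$ for which both conditions hold. By polarization, $|E(\xi,\zeta)|\leq6t$ whenever $\xi,\zeta$ are products of $d$ elements of $\mathcal N$.

Let $\mu$ be the maximum of $|E(x_1\cdots x_d,y_1\cdots y_d)|$ over all unit vectors $x_i,y_i$. Replace these $2d$ vectors, one at a time, by nearest points of $\mathcal N$. Multilinearity gives $\mu\leq6t+2d\cdot\mu/(4d)$, and so $\mu\leq12t$.

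Now let $\xi=\lambda z^d+z^{d-1}y+\lambda' z^{d-2}x^2$ with $y\perp z$. Then
$$|\xi|^2=|\lambda|^2+\frac{|y|^2}{d}+\frac{|\lambda'|^2}{\binom d2},$$
and therefore
$$|E(\xi,\xi)|\leq\mu\big(|\lambda|+|y|+|\lambda'|\big)^2\leq3d^2\mu|\xi|^2\leq\eta|\xi|^2 .$$
This proves (\ref{rip}).

Finally, by Lemma \ref{formulas},
$$\frac{|\sigma(x,x)|^2}{g(x,x)^2}=\frac{|Az^d|^2\,\dist\big(A(d(d-1)z^{d-2}x^2),AT_z\big)^2}{\dist\big(A(d\,z^{d-1}x),AL_z\big)^4}.$$
All the vectors involved are images of elements of $T_z+\C z^{d-2}x^2$. By (\ref{rip}), each squared length or distance differs from its value for $A=I$ by a factor in $[1-\eta,1+\eta]$. So the quotient equals $2(1-1/d)\,\theta$, where
$$|\theta-1|\leq\Big(\frac{1+\eta}{1-\eta}\Big)^2-1\leq5\eta .$$
By (\ref{hol}), $|H-4/d|\leq20\eta$.
\fdim

\begin{remar}\rm
The method of combining concentration with a net goes back to Milman \cite{mi} and to Johnson and Lindenstrauss \cite{jl}. Inequality (\ref{rip}) is a version of the restricted isometry property for low rank matrices \cite{cp}. Random projections of Riemannian submanifolds are studied in \cite{bw}, and related ideas from convex geometry appear in Gromov's work \cite{gr} on immersions with small normal curvature.
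\end{remar}

\vskip 0.1cm

\noindent
{\bf Proof of Theorem \ref{pinch}}

\noindent
We begin with the last assertion. Put $\eta=\eps/(10d)$. If $c_d\,n/\eta^2>N$, the Veronese embedding itself has the required properties. Otherwise apply Lemma \ref{random} with $m=\lceil c_d\,n/\eta^2\rceil$. The codimension is $m-1-n\leq100\,d^2c_d\,n/\eps^2$, and $|H-4/d|\leq2\eps/d$.

These submanifolds are not totally geodesic. They are $(1-\eps)$-pinched, because $(1-\eps/2)/(1+\eps/2)\geq1-\eps$. The case $d=2$ gives $p(n,\eps)\leq C_2\,n/\eps^2$, and the quadratic Veronese embedding gives $p(n,\eps)\leq n(n+1)/2$.

For the lower bound, let $M$ be compact of codimension $p$, not totally geodesic, and such that $(1-\eps)\Lambda\leq H\leq\Lambda$. By Ros' theorem \cite{ros}, recalled in the introduction, $H\leq2$ in some direction. Hence $\Lambda\leq2/(1-\eps)\leq3$. Fix a point of $M$. By (\ref{hol}), the function $|\sigma(X,X)|^2=(4-H(X))/2$ on its unit tangent sphere is at least $1/2$, and its oscillation is at most $\eps\Lambda/2\leq3\eps/2$. So Lemma \ref{rank} applies with $\delta=3\eps$ and gives the stated bound.
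\fdim

\vskip 0.3cm

In the last two proofs we use the theorem of Mori and Siu--Yau \cite{mo,sy}: a compact \K\ manifold with positive holomorphic bisectional curvature is biholomorphic to $\C P^n$. If such a manifold is a \K\ submanifold of a projective space, the hyperplane bundle restricts to $\mathcal O(d)$ for some $d\geq1$. When $d=1$ the immersion is linear, hence totally geodesic.

\vskip 0.3cm

\noindent
{\bf Proof of Corollary \ref{linear}}

\noindent
Put $Q(X)=4|X|^4-2|\sigma(X,X)|^2$, so that $Q(X)=H(X)|X|^4$. Expanding and comparing with (\ref{gauss}) gives the classical identity
\begin{align*}
32K(X,Y)={}&3Q(X+iY)+3Q(X-iY)\\
&-Q(X+Y)-Q(X-Y)-4Q(X)-4Q(Y).
\end{align*}
Here $|X\pm Y|^2=2$ and $|X+iY|^4+|X-iY|^4\geq8$. If $\frac34\Lambda\leq H\leq\Lambda$, it follows that $32K\geq18\Lambda-16\Lambda>0$. So the upper bound is Theorem \ref{pinch} with $\eps=1/4$.

For completeness we prove the lower bound too. Positive sectional curvature implies positive bisectional curvature, so $M$ is biholomorphic to $\C P^n$ and $d\geq2$. If $p<n$, we may regard $M$ as immersed in $\C P^{2n-1}$. The normal bundle then has rank $n-1$, and its total Chern class is $(1+dx)^{2n}(1+x)^{-n-1}$, where $x=c_1(\mathcal O(1))$. Writing $1+dx=(1+x)+(d-1)x$, one finds that the coefficient of $x^n$ is $\binom{2n}{n}(d-1)^n\neq0$. This is impossible for a bundle of rank $n-1$.
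\fdim

\vskip 0.3cm

\noindent
{\bf Proof of Theorem \ref{calop}}

\noindent
Suppose that $\mathcal C>0$ on a compact submanifold $M$ of codimension $p$ which is not totally geodesic. The bisectional curvature of two unit vectors $X,Y$ is $2\langle\mathcal C(XY),XY\rangle>0$. So $M$ is biholomorphic to $\C P^n$ and $d\geq2$. The function $\tr\mathcal C$ is a constant multiple of the scalar curvature, so its mean value depends only on the \K\ class. It therefore equals $n(n+1)/d$, the value for the Veronese metric of degree $d$. By (\ref{hol}), at some point
$$\tr\sigma^*\sigma\geq n(n+1)\Big(1-\frac1d\Big)\geq\frac{n(n+1)}2 .$$
On the other hand, $\sigma^*\sigma$ has rank at most $p$ and all its eigenvalues are smaller than $2$. Hence $p>n(n+1)/4$.

For the upper bound take $d=2$, so that $N=(n+1)(n+2)/2$, and put
$$\eta=2\sqrt{c_2/n},\qquad m=\big\lfloor(1+7\eta)N/2\big\rfloor+1 .$$
For large $n$ we have $\eta\leq1/10$ and $c_2\,n/\eta^2=n^2/4\leq m\leq N$. Let $W$ be given by Lemma \ref{random}. Since $A$ has operator norm $\sqrt{N/m}$, Lemma \ref{formulas} and (\ref{rip}) give, for $\xi\in S^2z^\perp$ and $x\in z^\perp$,
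$$|\sigma(\xi)|^2\leq\frac{4N}{m(1-\eta)}\,|\xi|^2,\qquad g(x,x)\geq2\,\frac{1-\eta}{1+\eta}\,|x|^2 .$$
Thus, with respect to the metric induced by $g$ on $S^2z^\perp$, the largest eigenvalue of $\sigma^*\sigma$ is at most
$$\frac Nm\cdot\frac{(1+\eta)^2}{(1-\eta)^3}\leq\frac Nm(1+7\eta)<2 .$$
So $\mathcal C>0$, and the codimension is $m-1-n=n^2/4+O(n^{3/2})$.
\fdim

\begin{remar}\rm
The examples in the last proof satisfy $H=2+O(n^{-1/2})$, so for large $n$ they also have positive sectional curvature. Hence Conjecture \ref{ogiue} remains false if positivity of the Calabi operator is added to its hypotheses. Note also that Lemma \ref{rank} is a pointwise statement. If $\Lambda'\leq H\leq\Lambda<4$ at a single point of a \K\ submanifold, with no assumption on completeness or on the sign of $H$, it applies with $\delta=(\Lambda-\Lambda')/(4-\Lambda)$. The case $\delta=0$ is the bound of O'Neill \cite{on}.
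\end{remar}

\end{document}
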